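\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{ntheorem}{Theorem}
\newtheorem{nproposition}{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem*{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Bergman Complex of a Matroid \\ from a Single Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ardila and Klivans that the
fine subdivision of the Bergman complex of a matroid realizes the order
complex of the proper part of its lattice of flats. The proof starts
from the independence axioms and makes one exchange in one basis. The
resulting inequality gives one direction of the theorem, and its case
of equality gives the other.
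\end{abstract}

\section{Introduction}

Bergman \cite{Bergman} attached to an algebraic variety a set which
records the directions in which it goes to infinity on a logarithmic
scale. For a linear space, Sturmfels \cite{Sturmfels} expressed this
set in terms of the associated matroid, and so obtained a \emph{Bergman
complex} $\B(M)$ for every matroid $M$. Its points are the normalized
weight vectors for which each element lies in a basis of minimum
weight. Ardila and Klivans \cite[Theorem 1]{AK} proved that a weight
vector has this property exactly when its sublevel sets are flats, and
hence that $\B(M)$ is triangulated by the chains of proper nonempty
flats.

Their proof rests on the theorem that the greedy algorithm, with ties
broken in all possible ways, produces precisely the bases of minimum
weight. From it they derive a description of all such bases, and then
they run the algorithm through a prescribed element. The other standard
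proof passes through a third condition: no circuit has a unique
heaviest element. One shows, by a separate argument for each direction,
that this condition describes $\B(M)$; see Ardila
\cite[Proposition 2]{Ardila} or Feichtner and Sturmfels
\cite[Proposition 2.5]{FS}. One then translates it from circuits to
flats, as in Maclagan and Sturmfels \cite[Theorem 4.2.6]{MS}. The
theorem can also be deduced from a criterion of Cechl\'arov\'a and Lacko
\cite{CL}: an element lies in no minimum basis if and only if adding it
to the set of lighter elements leaves the rank unchanged. (We rely on
the account of \cite{CL} by Jukna and Seiwert \cite{JS}, who prove an
equivalent criterion using fundamental circuits and symmetric
exchange.) That criterion already contains the difficulty, and we do
not use it.

In Section \ref{section:exchange} we exchange one element of a minimum
basis and compare weights. This is the only exchange in the paper.

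In Section \ref{section:bergman} we read off both directions of the
theorem from that comparison, and we write down the geometric
realization. The argument needs no algorithm, induction or description
of all minimum bases. It uses no circuits, minors or polytopes, and not
even the closure operator or the submodularity of rank.

The ingredients are familiar. Exchanges of this kind underlie the red
and blue rules for spanning trees \cite{Tarjan}. The closest arguments
that we know are the following three. Henselman-Petrusek
\cite{Henselman} uses the same exchange to show that a minimum basis
meets each sublevel set in a basis of that set. Ardila
\cite[Proposition 2]{Ardila} brings an element into a minimum basis by
an exchange along a fundamental circuit. Hampe \cite[Remark 2.13]{Hampe}
uses, for weights with two values, the rank count by which we recognize
a flat. Our contribution is the simplification: the second of these
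arguments can be replaced by the equality case of the first, and then
nothing beyond the axioms is needed.

We assume only the definition of a matroid, which we recall below. Our
terminology follows \cite{AK} and \cite{Oxley}.

\section{An exchange in a basis of minimum weight}
\label{section:exchange}

Let $M$ be a matroid on $[n]=\{1,\ldots,n\}$, where $n\geq 1$. The
\emph{rank} $r(S)$ of $S\subseteq[n]$ is the largest size of an
independent subset of $S$. The axioms say that the empty set is
independent, that subsets of independent sets are independent, and that
\begin{enumerate}
\item[(A)] every independent subset of a set $S$ extends to an
independent subset of $S$ of size $r(S)$.
\end{enumerate}
A \emph{basis} is an independent set of size $r([n])$. A \emph{flat} is
a set $F$ such that $r(F\cup e)>r(F)$ for all $e\notin F$.

Fix $\w\in\R^n$. Call a basis $B$ \emph{minimum} if no basis has smaller
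weight $\sum_{b\in B}\w_b$, and write $M_\w$ for the set of minimum
bases. A \emph{loop} of $M_\w$ is an element of $[n]$ which lies in none
of them.

\begin{definition}
The \emph{sublevel sets} of $\w$ are the sets $\{f\in[n]:\w_f<t\}$, for
$t\in\R$. They form a flag
\[
\F(\w)=\{\emptyset=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_k
\subsetneq F_{k+1}=[n]\}.
\]
The vectors having a given flag $\F$ make up the \emph{weight class} of
$\F$.
\end{definition}

Thus $\w$ is in the weight class of $\F$ when it is constant on each
block $F_i-F_{i-1}$ and increases strictly from each block to the next.

\begin{nproposition}\label{prop:exchange}
Let $B$ be a minimum basis and let $F=\{f:\w_f<t\}$. Suppose that
$x\notin B\cap F$ and that $(B\cap F)\cup x$ is independent. Then
$\w_x\geq t$. If $\w_x=t$, then $x$ lies in a minimum basis.
\end{nproposition}

\begin{proof}
If $x\in B$, then $x\notin F$ and both claims hold. Otherwise, use (A)
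to extend $(B\cap F)\cup x$ to a basis inside $B\cup x$. This basis
omits exactly one element $y$ of $B\cup x$, and $y\in B-F$. It weighs at
least as much as $B$, so
\[
\w_x\;\geq\;\w_y\;\geq\;t.
\]
If $\w_x=t$, then $\w_x=\w_y$, and the new basis is minimum too.
\end{proof}

\section{The Bergman complex and the lattice of flats}
\label{section:bergman}

Let $H\subset\R^n$ be the hyperplane $\w_1+\cdots+\w_n=0$, and let
$S^{n-2}$ be its unit sphere.

\begin{definition}
The \emph{Bergman complex} $\B(M)$ consists of those $\w\in S^{n-2}$ for
which $M_\w$ has no loops. Its \emph{fine subdivision} is its partition
by weight classes.
\end{definition}

Write $L_M$ for the lattice of flats, and
$\Delta=\Delta(L_M-\{\hat0,\hat1\})$ for the order complex of its proper
part: the simplices of $\Delta$ are the chains of flats other than the
least and the greatest. If some element lies in no basis of $M$, then
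$\B(M)$ is empty. The second assertion below is therefore stated for
loopless $M$, a hypothesis which is implicit in \cite{AK}.

\begin{ntheorem}[Ardila--Klivans]\label{theorem:main}
For every $\w\in\R^n$, the collection $M_\w$ has no loops if and only if
$\F(\w)$ is a flag of flats of $M$. If $M$ is loopless, the fine
subdivision of $\B(M)$ is a geometric realization of $\Delta$.
\end{ntheorem}

\begin{proof}
Suppose that $M_\w$ has no loops. Let $F$ be a sublevel set, let
$e\notin F$, and take a minimum basis $B$ containing $e$. By the
inequality in Proposition \ref{prop:exchange}, $B\cap F$ is a maximal
independent subset of $F$, so it has size $r(F)$ by (A). The set
$(B\cap F)\cup e\subseteq B$ is independent, so $r(F\cup e)>r(F)$. Thus
$F$ is a flat.

Suppose that all sublevel sets are flats. Given $e$, let $t=\w_e$ and
$F=\{f:\w_f<t\}$, and take any minimum basis $B$. Since
$r(F\cup e)>r(F)\geq|B\cap F|$, by (A) we can add a new element
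$x\in F\cup e$ to $B\cap F$ and keep it independent. Proposition
\ref{prop:exchange} gives $\w_x\geq t$, which forces $x=e$. We are then
in the case of equality, so $e$ lies in a minimum basis. This proves the
first assertion.

\medskip

For the second we use the standard coordinates on a weight class. Let
$\one_F$ be the indicator vector of $F$, and put
$u_F=\frac{|F|}{n}\one_{[n]}-\one_F\in H$. Given a flag
$\F=\{F_0\subsetneq\cdots\subsetneq F_{k+1}\}$, the vector
\[
u(c)=c_1u_{F_1}+\cdots+c_ku_{F_k}
\]
is constant on each block, and rises by $c_i$ from the $i$th block to
the next. These $k$ jumps determine a blockwise constant vector of $H$.
Hence $u$ is a bijection from $\R_{>0}^k$ onto the part of the weight
class of $\F$ lying in $H$.

As $M$ is loopless, $\hat0=\emptyset$, so the nonempty simplices of
$\Delta$ correspond to the flags of flats with $k\geq1$. Send the point
with barycentric coordinates $c$ in such a simplex to $u(c)/\|u(c)\|$.
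This is a continuous map on $|\Delta|$, since $u$ is linear and nowhere
zero on each closed simplex, and the formulas agree on common faces. It
takes each open simplex bijectively onto the part of the corresponding
weight class lying in $S^{n-2}$. These sets are disjoint. By the first
assertion their union is $\B(M)$, because the class with $k=0$ misses
the sphere. Since $|\Delta|$ is compact, the map is a homeomorphism onto
$\B(M)$, and it carries the open simplices to the cells of the fine
subdivision.
\end{proof}

In \cite{AK} the first assertion is phrased for the common value $M_\F$
of $M_\w$ on a weight class. We did not need to know that there is a
common value, but this also follows from Proposition
\ref{prop:exchange}. Every minimum basis $B$ has $|B\cap F_i|=r(F_i)$
for all $i$. These numbers determine the weight of a basis, so every
basis satisfying the same equations is minimum. Thus $M_\w$ depends only
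on $\F(\w)$, which recovers \cite[Proposition 1]{AK}.

If $M$ is loopless of rank $r\geq2$, then $\Delta$ is pure and
shellable, and is homotopy equivalent to a wedge of
$|\mu_{L_M}(\hat0,\hat1)|$ spheres of dimension $r-2$, where $\mu$ is
the M\"obius function \cite{Bjorner}. As in \cite{AK}, Theorem
\ref{theorem:main} transfers these facts to the Bergman complex.

\begin{corollary}
For a loopless matroid $M$ of rank $r\geq2$, the fine subdivision of
$\B(M)$ is a pure shellable simplicial complex, with the homotopy type
of a wedge of $|\mu_{L_M}(\hat0,\hat1)|$ spheres of dimension $r-2$.
\end{corollary}

\medskip

\noindent{\bf Example:} Take the graphical matroid of the complete graph
on $\{a,b,c,d\}$. Give weight $0$ to $ab$, weight $1$ to $ac$ and $bc$,
and weight $2$ to the edges at $d$. The proper nonempty sublevel sets
$\{ab\}$ and $\{ab,ac,bc\}$ are flats, and $B=\{ab,ac,cd\}$ is a minimum
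spanning tree. For $e=bc$ the proof takes $F=\{ab\}$ and extends
$\{ab,bc\}$ inside $B\cup bc$. The omitted edge is $y=ac$, and
$\{ab,bc,cd\}$ is again minimum. If we lower the weight of $ac$ to $0$,
the sublevel set $\{ab,ac\}$ is not a flat, and $bc$ lies in no minimum
spanning tree.

\end{document}
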